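\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\partial}
\newcommand{\tes}{\hat{\theta}_{n}}
\newcommand{\qbic}{\mathrm{QBIC}^{\sharp}}
\newcommand{\ball}{\mathsf{B}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Schwarz type model comparison without local asymptotic quadraticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
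\keywords{Laplace approximation, marginal likelihood, misspecification, non-ergodic models, quasi-likelihood, Schwarz's criterion.}

\begin{document}

\begin{abstract}
We prove that Schwarz's expansion of the marginal quasi-likelihood, in the form that uses the observed information, requires no identifiability or non-degeneracy of the population optimum. Let the quasi-log likelihood be a sum of $n$ conditionally independent terms with five derivatives. Outside an event of polynomially small probability, the expansion has a polynomially small error whenever the estimate is an interior point at which the fitted model is regular. The optimal parameter may be non-unique, its Hessian may vanish to any order, and the criterion need not have a limit. The bound is uniform over data-generating laws and covers misspecified non-ergodic volatility models. The correct penalty ranges from $\frac p2\log n$ to $p\log n$. The posterior can be non-Gaussian, but it is close to a quadratic image of a Gaussian law. The theorem is false with four derivatives.
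\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation on which Schwarz type model comparison rests. For a quasi-log likelihood $\HH_n$ on $\Theta\subset\R^p$, with maximizer $\tes$ and prior density $\varpi$, it reads
\begin{equation}\label{eq:intro}
-2\log\int_\Theta e^{\HH_n(\theta)}\varpi(\theta)\,d\theta
\approx-2\HH_n(\tes)+\log\det\big(-\p^2\HH_n(\tes)\big)-2\log\varpi(\tes)-p\log2\pi .
\end{equation}
Replacing the log-determinant by $p\log n$ and dropping bounded terms gives the BIC \cite{Sch78}. Eguchi and Masuda \cite{EguMas18} keep the determinant and call the resulting criterion the quasi-BIC (QBIC). They prove \eqref{eq:intro} for locally asymptotically quadratic (LAQ) models, ergodic or not, under a tail condition such as the large deviation inequality of \cite{Yos11}. Recent extensions of their criterion include \cite{EguMas26,KusUch26}.

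The standard proofs of \eqref{eq:intro} and of the associated Bernstein--von Mises theorem assume that the population criterion has a well separated maximizer with a negative definite Hessian; see \cite{CavNea99,Hau88,KTK90,KleVaa12,LvLiu14,Mil21}. Finite-sample bounds such as \cite{KGB25} impose corresponding conditions on the observed criterion. For a correctly specified model, these conditions amount to identifiability and positive Fisher information, and can be checked by inspecting the model. For a misspecified model they are conditions on the unknown truth. They fail, for example, when the truth has a symmetry that the fitted laws lack, and the usual error bounds deteriorate near any such truth.

Singular learning theory \cite{Wat09} allows a degenerate optimum, provided that the variance of the log-likelihood ratio is dominated by its mean. Watanabe \cite{Wat10a} calls a condition of this kind renormalizability, and shows by an example that his expansion can fail without it. Nagayasu and Watanabe \cite{NagWat22} find a leading fluctuation of order $\sqrt n$ when the optimal law is not unique. At a regular point of the model, domination of the variance by the mean again forces a non-degenerate Hessian. To our knowledge, no general expansion with vanishing error has been available for the remaining cases.

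We show that the conditions on the population optimum can be removed altogether. Theorem \ref{thm:main}, our main result, applies to any sum of conditionally independent smooth terms satisfying a moment bound. It states that \eqref{eq:intro} holds with a polynomially small error and a polynomially small exceptional probability, as soon as $\tes$ is an interior point that the sampling noise distinguishes from all other parameter values. For likelihoods this is essentially a property of the model alone. We assume no optimal value, rate of convergence, ergodicity, or LAQ structure, and the constants do not depend on the law of the data. Thus the observed determinant gives the right penalty in situations where $p\log n$ is wrong to first order.

The reason is that the noise supplies the curvature that the population criterion lacks. A leave-one-out identity shows that it produces curvature of order at least about $\sqrt n$. This is far below the order $n^{2/3}$ needed to neglect the cubic Taylor term. We remove the cubic term by a quadratic change of variables, using the fact that $\tes$ is a \emph{global} maximizer. The order $\sqrt n$ is then exactly critical for the quartic term. The last step resamples a small part of the data to show that a non-negligible quartic term is improbable.

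Three ingredients have well-known ancestors. The leave-one-out computation is the cavity method \cite{Tal11}, and is close to the functional variance in \cite{Wat10b}. Bounding third derivatives of a non-negative function by its Hessian, and then completing squares, follows Fefferman and Phong \cite{FefPho78}. The principle that noise makes a global maximum unique appears in \cite{Cox20,KimPol90}.

The result has limits. It does not cover estimates at the boundary or at singularities of the model, where \eqref{eq:intro} can be false. All coordinates enter with the same nominal sample size, so joint estimation of drift and diffusion at two rates, treated in \cite{EguMas18}, is not covered. Finally, our error exponent is very small and we have not tried to optimize it.

\medskip

Section \ref{sec:pre} fixes the setting, and Section \ref{sec:main} states the expansion and its version for expected values. Section \ref{sec:app} applies it to misspecified likelihoods and to volatility estimation. Section \ref{sec:sharp} gives examples showing what cannot be improved. The proofs are in Section \ref{sec:proofs}.

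\section{Preliminaries}\label{sec:pre}

\subsection{Basic model setup}

Let $\Theta\subset\R^p$ be a bounded convex domain, and let the prior density $\varpi$ be positive and Lipschitz on $\bar\Theta$. We write $\p^kh$ for the $k$th derivative of $h$ and $|\p^kh|$ for its norm as a multilinear form. Set
\[
\|h\|=\max_{1\le k\le5}\ \sup_{\theta\in\bar\Theta}|\p^kh(\theta)|.
\]

\begin{ass}\label{ass}
We have $\HH_n=\sum_{j=1}^nh_{n,j}$, where $h_{n,1},\dots,h_{n,n}$ are random elements of $C^5(\bar\Theta)$ that are conditionally independent given a $\sigma$-field $\G_n$.
\end{ass}

The $\sigma$-field $\G_n$ need not be observed and is not used in computing the criterion. For independent data it is trivial. For regression with exogenous covariates and independent errors, it is generated by the covariates. If $(Z_i)$ is any Markov chain and the criterion is $\sum_{i\le 2n}\ell_i(Z_{i-1},Z_i,\theta)$, we group the terms in pairs and take $\G_n=\sigma(Z_0,Z_2,\dots,Z_{2n})$. The chain may be non-stationary and may have unobserved components.

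Let $\tes$ be a maximizer of $\HH_n$ over $\bar\Theta$, chosen as a measurable function of $\HH_n$. Let $\lambda_{n,1},\dots,\lambda_{n,p}$ be the eigenvalues of $-\p^2\HH_n(\tes)$. Define
\begin{align*}
\qbic_n&=-2\HH_n(\tes)+\sum_{i=1}^p\log(\lambda_{n,i}\vee1)-2\log\varpi(\tes)-p\log2\pi,\\
R_n&=-2\log\int_\Theta e^{\HH_n(\theta)}\varpi(\theta)\,d\theta-\qbic_n .
\end{align*}
This is the statistic of \cite{EguMas18}, with the eigenvalues truncated so that it is always finite. The posterior is the law with density proportional to $e^{\HH_n}\varpi$.

\subsection{Regular points}

The sampling noise defines a pseudometric on $\bar\Theta$ by
\[
d_n(\theta,\theta')^2=\frac1n\sum_{j=1}^n\var\big(h_{n,j}(\theta)-h_{n,j}(\theta')\,\big|\,\G_n\big).
\]
For $\gamma>0$, the set of \emph{$\gamma$-regular points} is
\[
\Theta_n(\gamma)=\big\{\theta\in\Theta:\ \dist(\theta,\p\Theta)\ge\gamma,\ \ d_n(\theta,\theta')\ge\gamma|\theta-\theta'|\text{ for all }\theta'\in\bar\Theta\big\}.
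\]
This definition involves variances only. Adding a $\G_n$-measurable function to $\HH_n$ does not change it, so it says nothing about the shape of $\E(\HH_n|\G_n)$. Finite symmetries such as label switching should first be removed by restricting $\Theta$ to a fundamental domain.

\section{Quasi-Bayesian information criterion}\label{sec:main}

\subsection{Stochastic expansion}

\begin{thm}\label{thm:main}
There is a constant $C_p$, depending only on $p$, with the following property. Let $0<\kappa\le1/(4C_p)$ and $n\ge n_0(\kappa,\Theta,\varpi)$. Suppose that Assumption \ref{ass} holds and that
\begin{equation}\label{eq:mom}
\max_{j\le n}\E\big(\|h_{n,j}\|^{8/\kappa}\big)\le n .
\end{equation}
Then, on an event of probability at least $1-n^{-\kappa}$, the condition $\tes\in\Theta_n(n^{-\kappa})$ implies the following.
\begin{itemize}
\item[(i)] $n^{1/2-C_p\kappa}\le\lambda_{n,i}\le n^{1+\kappa}$ for $i=1,\dots,p$.
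\item[(ii)] $|R_n|\le n^{-\kappa}$.
\item[(iii)] The posterior is within total variation distance $n^{-\kappa}$ of the image of $N_p(0,I)$ under a polynomial bijection of $\R^p$. This bijection has degree at most two and constant Jacobian, and is determined by $\tes$, $\p^2\HH_n(\tes)$ and $\p^3\HH_n(\tes)$.
\item[(iv)] The posterior distribution function of $2\{\HH_n(\tes)-\HH_n(\theta)\}$ is uniformly within $n^{-\kappa}$ of that of $\chi^2_p$.
\end{itemize}
\end{thm}

Since $n_0$ does not depend on the law of the summands, the theorem is uniform over all laws satisfying its two hypotheses. This includes triangular arrays that approach a degenerate optimum at any speed.

\begin{rem}
Apply the theorem to finitely many candidate models, each with its own $\G_n$, and take $\kappa$ small enough for all of them. Suppose that all estimates are regular. Outside an event of probability $O(n^{-\kappa})$, the logarithmic Bayes factor of model $i$ against model $j$ is then within $n^{-\kappa}$ of $\frac12(\mathrm{QBIC}^{\sharp,j}_n-\mathrm{QBIC}^{\sharp,i}_n)$. No nesting is required, and no candidate has to be correct.
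\end{rem}

\begin{rem}\label{rem:range}
Suppose that every moment of $\|h_{n,j}\|$ is bounded uniformly in $n$ and $j$, and that $\pr(\tes\in\Theta_n(\gamma))\to1$ for some $\gamma>0$. Letting $\kappa\downarrow0$ in (i) gives
\[
\frac p2-o_p(1)\le\frac{\log\det(-\p^2\HH_n(\tes))}{\log n}\le p+o_p(1).
\]
So misspecification can lower the effective dimension of a regular model, but at most by one half. Example \ref{ex:bic} shows that the whole range occurs.
\end{rem}

\subsection{Convergence of the expected values}

In \cite{EguMas18}, convergence of $\E|R_n|$ is obtained from negative moments of the smallest eigenvalue of the observed information, uniformly over $\Theta$. That condition is not needed here.

\begin{thm}\label{thm:L1}
Under the hypotheses of Theorem \ref{thm:main},
\[
\E|R_n|\le C\log n\,\big\{n^{-\kappa}+\pr\big(\tes\notin\Theta_n(n^{-\kappa})\big)\big\},
\]
where $C$ depends only on $\Theta$ and $\varpi$.
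\end{thm}

Thus, if irregular estimates have probability $o(1/\log n)$, half the difference of two QBICs is an asymptotically unbiased estimator of the expected logarithmic Bayes factor.

\section{Misspecified likelihoods and Gaussian quasi-likelihood}\label{sec:app}

Throughout this section $\kappa=1/(4C_p)$.

\subsection{Independent observations}

Let $\{p_\theta:\theta\in\bar\Theta\}$ be positive probability densities with respect to a measure $\mu$. Assume that $\theta\mapsto\log p_\theta(x)$ belongs to $C^5(\bar\Theta)$, and that under $p_\theta$ the score has mean zero and finite covariance $I(\theta)$. Let $\Theta^{\rm reg}$ consist of those $\theta\in\Theta$ for which $I(\theta)$ is positive definite and no other point of $\bar\Theta$ defines the same law. This set depends only on the model. Put $\HH_n(\theta)=\sum_j\log p_\theta(X_j)$, where the $X_j$ are i.i.d.\ with law $G$.

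\begin{cor}\label{cor:iid}
Fix a compact set $K\subset\Theta^{\rm reg}$, a probability measure $G_0$ equivalent to $\mu$, and $\epsilon,M>0$. Let $\mathcal P$ be the set of all laws $G\ge\epsilon G_0$ with $\int\|\log p_\cdot(x)\|^{8/\kappa}G(dx)\le M$. For all large $n$,
\[
\sup_{G\in\mathcal P}\pr_G\big(\tes\in K,\ |R_n|>n^{-\kappa}\big)\le n^{-\kappa}.
\]
Moreover, $R_n\to0$ in probability under every $G\in\mathcal P$ whose Kullback--Leibler optimal parameters all lie in $\Theta^{\rm reg}$.
\end{cor}

We may take $G_0=G$, so the last assertion covers every law equivalent to $\mu$ that has the required moment. The optimal set may be any compact subset of $\Theta^{\rm reg}$, and the divergence may vanish on it to any order. This gives the free energy up to $o_p(1)$ for all non-renormalizable problems of this kind, without analyticity.

\subsection{Volatility-parameter estimation}

Let $Z$ solve $dZ_t=a(Z_t)dt+\sigma(Z_t)dw_t$ in $\R^d$ for $t\in[0,1]$. Assume that $a$ and $\sigma$ are bounded and Lipschitz and that $\sigma\sigma^\top$ is uniformly elliptic. We observe the first coordinate $Y$ and a subvector $X$ of $Z$ at the times $t_i=i/n$. The vector $X$ may contain $Y$, and the remaining coordinates are latent. We fit a model $S(X_t,\theta)$ for the spot variance of $Y$ through
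\[
\HH_n(\theta)=-\frac12\sum_{i=1}^n\bigg\{\log S(X_{t_{i-1}},\theta)+\frac{n(Y_{t_i}-Y_{t_{i-1}})^2}{S(X_{t_{i-1}},\theta)}\bigg\}.
\]
Assume that $\p_x^l\p_\theta^k\log S$ is bounded and continuous for $0\le l\le1$ and $0\le k\le5$. Define
\[
\chi(\theta)=\inf_{\theta'\in\bar\Theta\setminus\{\theta\}}\frac1{|\theta-\theta'|^2}\int_0^1\big\{S(X_t,\theta)^{-1}-S(X_t,\theta')^{-1}\big\}^2dt .
\]

\begin{cor}\label{cor:vol}
With $c=\kappa/2$, for all large $n$,
\[
\pr\big(\chi(\tes)\ge n^{-c},\ \dist(\tes,\p\Theta)\ge n^{-c},\ |R_n|>n^{-c}\big)\le n^{-c}.
\]
\end{cor}

The key index of \cite{UchYos13} measures the curvature of the limiting criterion at the true value. In contrast, $\chi$ only asks that the fitted family be identifiable along the path of $X$. It does not involve the true volatility, and we impose no condition on the curvature or uniqueness of the maximizers of the random limit of $\HH_n/n$.

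\section{Sharpness}\label{sec:sharp}

In the following examples the prior is uniform, the $\eta_j$ are independent standard normal vectors of the appropriate dimension, and $\zeta=n^{-1/2}\sum_j\eta_j$.

\begin{ex}[The BIC penalty can be wrong]\label{ex:bic}
Let $k\ge2$ be an integer and $\Theta=(-1,1)$. Fit the model $N_2(m(\theta),I)$, with $m(\theta)=(\theta,\sqrt{1-\theta^2+\theta^{2k}})$, to the data $\eta_j$. For $k=2$ this is essentially the example of \cite{Wat10a}. All points of $\Theta$ lie in $\Theta^{\rm reg}$, and up to a constant
\[
\HH_n(\theta)=-\tfrac n2\theta^{2k}+\sqrt n\,\zeta\cdot m(\theta).
\]
Hence $\tes\sim(\zeta_1/(k\sqrt n))^{1/(2k-1)}$, and $-\p^2\HH_n(\tes)$ has exact order $n^{k/(2k-1)}$. By Corollary \ref{cor:iid}, the correct penalty is $\frac{k}{2k-1}\log n+O_p(1)$.

Here $\HH_n(\tes)-\HH_n(0)$ has exact order $n^{(k-1)/(2k-1)}$. The exact Bayes factor therefore prefers this model to its optimal submodel $\{\theta=0\}$. The QBIC reproduces this behavior, and no general parsimony statement can accompany Theorem \ref{thm:main}.

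The arrays $h_{n,j}=\eta_j\cdot\theta-n^{\alpha-1}|\theta|^2/2$ with $\frac12\le\alpha\le1$ have penalty $p\alpha\log n$. They fill the range in Remark \ref{rem:range}.
\end{ex}

\begin{ex}[The posterior can be non-Gaussian]
On $\Theta=(-2,2)^2$ put $\vartheta=\theta_2-\theta_1^2$ and
\[
h_{n,j}=\eta_{j1}\theta_1+\eta_{j2}\vartheta-\frac{\theta_1^2}{2\sqrt n}-\frac{\vartheta^2}2 .
\]
On $\{|\zeta_1|\le1\}$, up to negligible truncation, $\theta_1$ and $\vartheta$ are a posteriori independent normal variables with standard deviations $n^{-1/4}$ and $n^{-1/2}$. So $\theta$ is an affine image of $(N_1,N_2+N_1^2)$, with $N_1,N_2$ independent standard normal. The posterior stays away from all Gaussian laws. The degree in Theorem \ref{thm:main}(iii) thus cannot be lowered, and (ii) cannot be deduced from a Gaussian approximation of the posterior.
\end{ex}

\begin{ex}[Four derivatives do not suffice]
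On $\Theta=(-1,1)$ let
\[
h_{n,j}=\eta_j\theta-\frac{\theta^2}{2\sqrt n}+\frac{\cos(n^{1/4}\theta)}{2n}.
\]
The first four derivatives have bounded moments of every order, and $d_n(\theta,\theta')=|\theta-\theta'|$. With $x=n^{1/4}\theta$ we have $\HH_n=n^{1/4}\zeta x-x^2/2+\frac12\cos x$. On $\{|\zeta|\le1/2\}$ it follows that $R_n=g(n^{1/4}\zeta)+o(1)$ for a continuous $2\pi$-periodic function $g$. Since $\cos x-1>-x^2/2$ for $x\ne0$, we have $g(0)\ne0$. Hence $R_n$ does not tend to zero in probability on this event.
\end{ex}

\begin{ex}[Singular points must be excluded]
Fit $N(\theta^3,1)$, $|\theta|<1$, to the data $\eta_j$. With $x=n^{1/6}\theta$ we have $\HH_n=\zeta x^3-x^6/2$ up to a constant. Then $R_n$ converges to a function of $\zeta$ which is unbounded near $\zeta=0$.
\end{ex}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Set
\[
N=(12p+70)(p+22),\qquad C_p=20N^{p+1},\qquad\beta=n^\kappa,\qquad b_l=\beta^{20N^l}\quad(0\le l\le p+1).
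\]
Then $b_{p+1}=n^{C_p\kappa}\le n^{1/4}$. The letter $C$ denotes constants depending only on $\Theta$ and $\varpi$. We take $n$ so large that $\beta\ge C\log n$ for each such constant that occurs. We write $\ball(r)$ for a closed ball of radius $r$ centered at the origin, and drop the index $n$.

\subsubsection*{Reduction to bounded independent summands}
Let $q=8/\kappa$. By \eqref{eq:mom}, with probability at least $1-1/n$ we have $\E(\|h_j\|^q|\G)\le n^3$ for all $j$. Work under the conditional law given such a value of $\G$. The events $D_j=\{\|h_j\|\le\beta\}$ are independent, and $\pr(D_j^c)\le n^{-5}$. Conditioning on $\bigcap_jD_j$ preserves independence of the $h_j$. For $\delta=\{h_j(\theta)-h_j(\theta')\}/|\theta-\theta'|$ we have $|\delta|\le\|h_j\|$, and so
\[
\var(\delta)\le\var(\delta|D_j)+4\E\big(\|h_j\|^21_{D_j^c}\big)\le\var(\delta|D_j)+4\beta^2n^{-5}.
\]
We may therefore assume that the $h_j$ are independent with $\|h_j\|\le\beta$, and that $\Theta_*=\Theta_n(1/\beta)$ is a non-empty deterministic compact set. Writing $d$ for the noise pseudometric under the truncated law, we have
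\begin{equation}\label{eq:reg}
\dist(\theta,\p\Theta)\ge1/\beta,\qquad d(\theta,\theta')\ge|\theta-\theta'|/(2\beta)\qquad(\theta\in\Theta_*,\ \theta'\in\bar\Theta).
\end{equation}
It suffices to bound the exceptional probability under this law by $2\beta^{-2}$.

Subtracting constants, assume that all $h_j$ vanish at some fixed point of $\Theta$. Put $\xi_j=h_j-\E h_j$, and
\[
f(x)=\HH(\hat\theta)-\HH(\hat\theta+n^{-1/4}x),\qquad x\in U=n^{1/4}(\bar\Theta-\hat\theta).
\]
Then $f\ge0$, $f(0)=0$, and
\begin{equation}\label{eq:der}
|\p^kf|\le\beta n^{1-k/4}\qquad(1\le k\le5).
\end{equation}
If $\hat\theta\in\Theta_*$, then $U\supset\ball(n^{1/4}/\beta)$ and $\p f(0)=0$.

\subsubsection*{Step 1: the noise creates curvature}
Let $\tau=\beta^{-2}$. Then the oscillation of each $\tau\xi_j$ over $\bar\Theta$ is at most $1$.

\begin{lem}\label{lem:cavity}
Let $F$ be a bounded measurable deterministic function. Let $\mu$ be the random probability measure on $\Theta$ with density proportional to $\exp(F+\tau\sum_j\xi_j)$. Then
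\[
\E\iint d^2\,d\mu\,d\mu\le\beta^4n^{-1/2}.
\]
\end{lem}

\begin{proof}
For $0\le t\le\tau$, let $\mu_{j,t}$ be defined like $\mu$, with $\tau\xi_j$ replaced by $t\xi_j$. Thus $\mu_{j,\tau}=\mu$, while $\mu_j=\mu_{j,0}$ is independent of $\xi_j$. The density of $\mu_{j,t}$ with respect to $\mu_j$ lies in $[e^{-1},e]$. Hence
\[
\mu(\xi_j)-\mu_j(\xi_j)=\int_0^\tau\var_{\mu_{j,t}}(\xi_j)\,dt\ge\frac\tau e\var_{\mu_j}(\xi_j).
\]
Put $v_j(\theta,\theta')=\E\{(\xi_j(\theta)-\xi_j(\theta'))^2\}$. By independence, $\E\mu_j(\xi_j)=0$ and
\[
\E\var_{\mu_j}(\xi_j)=\frac12\E\iint v_j\,d\mu_j\,d\mu_j\ge\frac1{2e^2}\E\iint v_j\,d\mu\,d\mu .
\]
Since $\sum_jv_j=nd^2$, summation gives
\[
\frac{n\tau}{2e^3}\,\E\iint d^2\,d\mu\,d\mu\le\E\sup_\theta\Big|\sum_j\xi_j(\theta)\Big|\le C\beta\sqrt{n\log n}.
\]
The last bound follows from Hoeffding's inequality on a net of mesh $1/n$.
\end{proof}

\begin{lem}\label{lem:growth}
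Outside an event of probability at most $\beta^{-2}$, the condition $\hat\theta\in\Theta_*$ implies
\begin{equation}\label{eq:growth}
|x|^2\le b_0\{1+f(x)\}\qquad\text{for all }x\in U.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi$ be deterministic and $1$-Lipschitz for $d$. Put $\psi(\sigma)=\log\int_\Theta\exp(\tau\HH+\sigma\varphi)\,d\theta$. Then $\psi''(\sigma)$ is the variance of $\varphi$ under a measure of the form in Lemma \ref{lem:cavity}. So $\E\psi''(\sigma)\le\beta^4n^{-1/2}$ for every $\sigma$, and
\[
\E\{\psi(\sigma)+\psi(-\sigma)-2\psi(0)\}\le\sigma^2\beta^4n^{-1/2}.
\]
For $|\sigma|\le n$, the function $\tau\HH+\sigma\varphi$ is $n^2$-Lipschitz in the Euclidean metric. Since $\Theta$ is convex, its maximum differs from $\psi(\sigma)$ by at most $C\log n$.

Let $S_t=\{\theta:\HH(\theta)\ge\max\HH-t\}$. For $\theta,\theta'\in S_t$ and $0<\sigma\le n$, we obtain
\[
\sigma\{\varphi(\theta)-\varphi(\theta')\}\le\psi(\sigma)+\psi(-\sigma)-2\psi(0)+C\log n+2t .
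\]
Choosing $\sigma=n^{1/4}t^{1/2}$ gives
\begin{equation}\label{eq:osc}
\E\osc_{S_t}\varphi\le2\beta^4n^{-1/4}t^{1/2}\qquad(1\le t\le n^{3/2}).
\end{equation}

For each of the $2p$ signed coordinate vectors $u$, define
\[
\varphi_u(\theta)=\min_{\theta'\in\Theta_*}\Big\{\frac{u\cdot\theta'}{2\beta}+d(\theta,\theta')\Big\}.
\]
These functions are $1$-Lipschitz for $d$. By \eqref{eq:reg}, $\varphi_u(\theta)\ge u\cdot\theta/(2\beta)$, with equality on $\Theta_*$. Therefore, if $\hat\theta\in\Theta_*$ and $\theta\in S_t$,
\[
|\theta-\hat\theta|\le2\beta\sqrt p\,\max_u\osc_{S_t}\varphi_u .
\]
Apply \eqref{eq:osc}, Markov's inequality and a union bound. With probability at least $1-\beta^{-2}$, the maximum on the right is at most $\beta^7n^{-1/4}t^{1/2}$ for all dyadic $t\in[1,n^{3/2}]$. Since $f\le Cn\beta$, for each $x$ we can choose such a $t$ between $1+f(x)$ and $2\{1+f(x)\}$. This gives $|x|^2\le8p\beta^{16}\{1+f(x)\}$.
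\end{proof}

\subsubsection*{Step 2: a normal form}
Suppose that $\hat\theta\in\Theta_*$. Choose orthonormal coordinates in which $\p^2f(0)$ is diagonal, with entries $a_i\ge0$. Write $T_{ijk}$ for the third derivatives of $f$ at $0$. We claim that
\begin{equation}\label{eq:cubic}
|T_{ijk}|\le\beta^3\max(a_i,a_j,a_k)^{1/2}.
\end{equation}
Indeed, let $|u|=1$ and $a=\p^2f(0)[u,u]\le\beta n^{1/2}$. From $f(\pm tu)\ge0$ and \eqref{eq:der},
\[
|\p^3f(0)[u,u,u]|\le\frac{3a}t+\frac{\beta t}4\qquad(0<t\le n^{1/4}/\beta).
\]
Take $t=\sqrt a/\beta^2$, or let $t\downarrow0$ if $a=0$. The right side is then at most $4\beta^2\sqrt a$. Polarization in the span of the three coordinate vectors proves \eqref{eq:cubic}.

Among the $p+1$ disjoint intervals $(b_l,b_{l+1}]$, $0\le l\le p$, at least one contains no $a_i$. Take the first such $l$ and put
\[
b=b_l,\qquad r=b^{12p+70},\qquad B=b_{l+1}=r^{p+22}\le n^{1/4}.
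\]
Call an index \emph{soft} if $a_i\le b$ and \emph{stiff} if $a_i>B$. Let $s$ be the number of soft indices. Write $x=(z,v)$, where $z\in\R^{p-s}$ is the stiff part and $v\in\R^s$ the soft part. For stiff $i$ let
\[
q_i(v)=\frac12\sum_{j,k\ \rm soft}T_{ijk}v_jv_k ,
\]
and define
\[
\Psi(y,v)=(z,v),\qquad z_i=\frac{y_i}{\sqrt{a_i}}-\frac{q_i(v)}{a_i}.
\]
This is a polynomial bijection of $\R^p$ with constant Jacobian $\prod_{i\ \rm stiff}a_i^{-1/2}$.

Let $P(v)$ be the Taylor polynomial of degree four of $f(0,v)$, minus $\sum_{i\ \rm stiff}q_i(v)^2/(2a_i)$. Decompose it into homogeneous parts, $P=P_2+P_3+P_4$, and write $|P_k|$ for the maximum of $|P_k(u)|$ over unit vectors $u$ (zero if $s=0$). By \eqref{eq:der} and \eqref{eq:cubic},
\begin{equation}\label{eq:P}
P_2(v)=\frac12\sum_{j\ \rm soft}a_jv_j^2,\qquad|P_2|,\,|P_3|,\,|P_4|\le b .
\end{equation}
For a function $g$ of $(y,v)$, let $[g]$ be the supremum of $|g|\vee|\p g|\vee|\p^2g|$ over $\ball(r)$.

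\begin{lem}\label{lem:normal}
\begin{itemize}
\item[(a)] We have $[z_i]\le r^3a_i^{-1/2}\le r^{-8}$ and $[f\circ\Psi-\frac12|y|^2-P(v)]\le r^{-2}$.
\item[(b)] If $b\le L\le r$, $|x|\le L$ and $f(x)\le L^4$, then $|\Psi^{-1}(x)|\le L^3$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The coefficients of $q_i/\sqrt{a_i}$ are at most $\beta^3$, which gives the first bound. In particular $\Psi(\ball(r))\subset\ball(2r)\subset U$, and the first two derivatives of $\Psi$ are bounded by $C$ on $\ball(r)$.

Expand $f$ to order four and use
\[
\frac12a_iz_i^2+z_iq_i(v)=\frac12y_i^2-\frac{q_i(v)^2}{2a_i}.
\]
The difference $f\circ\Psi-\frac12|y|^2-P$ then consists of three kinds of terms.
\begin{itemize}
\item Cubic monomials with at least two stiff indices. Let $i$ be the index with the largest eigenvalue. By \eqref{eq:cubic}, the norm $[\cdot]$ of such a term is at most $C\beta^3\sqrt{a_i}\cdot r^3a_i^{-1/2}\cdot r^3B^{-1/2}\cdot r$.
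\item Quartic monomials with a stiff index. Their norm is at most $C\beta r^6B^{-1/2}$.
\item The Taylor remainder. By \eqref{eq:der} with $k=5$, its norm is at most $C\beta r^5n^{-1/4}$.
\end{itemize}
The total is at most $r^9B^{-1/2}\le r^{-2}$.

(b) Put $\tilde y_i=\sqrt{a_i}z_i$. By \eqref{eq:cubic}, each cubic monomial with a stiff index is bounded by $\beta^3|\tilde y|L^2$. The other cubic terms and the fourth order remainder are bounded by $C\beta L^4$. Thus
\[
\tfrac12|\tilde y|^2\le C\beta^3L^2|\tilde y|+C\beta L^4,
\]
and $|\tilde y|\le C\beta^3L^2$. Since $y_i=\tilde y_i+q_i(v)/\sqrt{a_i}$, we get $|(y,v)|\le C\beta^3L^2\le L^3$.
\end{proof}

\subsubsection*{Step 3: a small quartic term gives the expansion}

\begin{lem}\label{lem:good}
If $\hat\theta\in\Theta_*$, \eqref{eq:growth} holds and $|P_4|\le b^{-40}$, then conclusions {\rm(i)--(iv)} hold.
\end{lem}

\begin{proof}
Take $y=0$ in Lemma \ref{lem:normal}(a). Since $f\ge0$ and $|\Psi(0,v)|\ge|v|$, we obtain for $|v|\le r$
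\[
P(v)\ge-r^{-2},\qquad P(v)\ge|v|^2/b-1-r^{-2}.
\]
Average the second inequality over $\pm v$ with $|v|=2\sqrt b$. This gives $P_2(v)+P_4(v)\ge2$, and hence $P_2(v)\ge1$. So every soft eigenvalue is at least $1/(2b)$. The eigenvalues of $-\p^2\HH(\hat\theta)$ are $\sqrt n\,a_i$, and $2b\le b_{p+1}$. Together with \eqref{eq:der}, this proves (i).

The first inequality, applied to $\pm v$ with $|v|=b^{20}$, gives $|P_3|\le3b^{-19}$. Consequently
\begin{equation}\label{eq:gauss}
\big|f\circ\Psi-\tfrac12|y|^2-P_2(v)\big|\le b^{-6}\qquad\text{on }\ball(b^4).
\end{equation}
If $f(x)\le b$, then $|x|\le2b$ by \eqref{eq:growth}, and Lemma \ref{lem:normal}(b) gives $x\in\Psi(\ball(b^4))$.

Let $\nu$ be the Gaussian law with density proportional to $\exp\{-\frac12|y|^2-P_2(v)\}$. Put
\[
\mathcal L=\varpi(\hat\theta)(2\pi)^{p/2}\det\big(-\p^2\HH(\hat\theta)\big)^{-1/2}\ge n^{-p}/C .
\]
Pull back the measure $\exp\{\HH(\theta)-\HH(\hat\theta)\}\varpi(\theta)\,d\theta$ by the map $\theta=\hat\theta+n^{-1/4}\Psi(y,v)$. By \eqref{eq:gauss} and the Lipschitz continuity of $\varpi$, on $\ball(b^4)$ the resulting measure has density $1+O(b^{-6})$ with respect to $\mathcal L\nu$. Outside $\ball(b^4)$ its mass is at most $e^{-b}$, because $f>b$ there. Also $\nu(\ball(b^4)^c)\le Ce^{-b}$, because the covariance of $\nu$ is at most $2bI$.

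Since $b\ge n^{20\kappa}$, the total mass is $\mathcal L\{1+O(b^{-6})\}$, and the normalized measure is within $O(b^{-6})$ of $\nu$ in total variation. This proves (ii). It also proves (iii), after rescaling each soft coordinate by $\sqrt{a_j}$. Finally, (iv) follows from \eqref{eq:gauss}, since the distribution function of $\chi^2_p$ is H\"older continuous of order $1/2$.
\end{proof}

\subsubsection*{Step 4: a large quartic term is improbable}
For $0\le l\le p$ and $1\le s\le p$, let $A_{l,s}$ be the event on which $\hat\theta\in\Theta_*$, \eqref{eq:growth} holds, Step 2 produces the integers $l$ and $s$, and $|P_4|>b_l^{-40}$.

\begin{lem}\label{lem:bad}
We have $\pr(A_{l,s})\le1/n+1/b_l$.
\end{lem}

\begin{proof}
Use $b,r,B$ as in Step 2, and put
\[
\rho=b^{4p+21},\qquad L=2b^2\rho,\qquad m=\rho^2\sqrt n\le n .
\]
Note that $2L^3\le r$.

\emph{Choice of the terms to be resampled.} There is a deterministic set $\J\subset\{1,\dots,n\}$ with $\#\J\le2m$ such that
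\begin{equation}\label{eq:batch}
\sum_{j\in\J}\var\big(\p h_j(\theta)[u]\big)\ge m/b\qquad(\theta\in\Theta_*,\ |u|=1).
\end{equation}
To see this, note that these variances lie in $[0,\beta^2]$ and are $C\beta^2$-Lipschitz in $(\theta,u)$. Letting $\theta'\to\theta$ in \eqref{eq:reg} shows that their average over $j\le n$ is at least $1/(4\beta^2)$. Include each index in $\J$ independently with probability $m/n$. For fixed $(\theta,u)$, Chernoff's inequality shows that the sum is below $m/(8\beta^2)$ with probability at most $\exp\{-m/(32\beta^4)\}$. A union bound over a net of mesh $n^{-2}$, together with Markov's inequality for $\#\J$, shows that some realization has the required properties.

Put $\Xi=\sum_{j\in\J}\xi_j$. Let $A$ be the intersection of $A_{l,s}$ with the event
\begin{equation}\label{eq:typ}
\sup_\theta\big(|\p\Xi|\vee|\p^2\Xi|\big)\le\beta^2\sqrt m .
\end{equation}
By Hoeffding's inequality on a net, \eqref{eq:typ} fails with probability at most $1/n$. Fix $(h_j)_{j\notin\J}$, so that $\HH$ is determined by $\Xi$. It suffices to prove that the conditional probability of $A$ is at most $1/b$.

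If no value of $\Xi$ leads to $A$, there is nothing to prove. Otherwise fix one such value $\Xi^0$. From now on $\theta^0,f,\Psi,P$ denote the maximizer and the objects of Step 2 belonging to $\Xi^0$. They are non-random under the conditional law.

\emph{Location of the new maximizer.} Let $\Xi$ be any value leading to $A$, and let $\theta^0+n^{-1/4}x$ be the corresponding maximizer. Then $x$ minimizes $f-e$, where
\[
e(x)=(\Xi-\Xi^0)(\theta^0+n^{-1/4}x)-(\Xi-\Xi^0)(\theta^0).
\]
By \eqref{eq:typ}, $|\p e|\le b\rho$ and $|\p^2e|\le b\rho/B$. Hence $f(x)\le e(x)\le b\rho|x|$, and \eqref{eq:growth} gives $|x|\le L$. By Lemma \ref{lem:normal}(b), $x=\Psi(y,v)$ with $|(y,v)|\le L^3\le r/2$ and $|v|\le L$.

Let $w\in\R^s$ be the soft part of $\p e(0)$. The bounds on $e$ and Lemma \ref{lem:normal}(a) give $[e\circ\Psi-w\cdot v]\le r^{-2}$. Therefore
\begin{equation}\label{eq:pert}
\big[(f-e)\circ\Psi-\tfrac12|y|^2-P(v)+w\cdot v\big]\le1/r .
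\end{equation}
The first and second order conditions at the minimizer yield
\[
|\p P(v)-w|\le1/r,\qquad\p^2P(v)\ge-I/r .
\]

We next bound $\p^2P(v)$ from above. Since $\Xi$ also leads to $A_{l,s}$, there is an $s$-dimensional subspace on which $\p^2(f-e)(x)[u,u]\le b|u|^2$. For $u$ in this subspace, write $(\dot y,\dot v)=\p\Psi(y,v)^{-1}u$. Lemma \ref{lem:normal}(a) gives $|u|^2\le|\dot v|^2+r^{-2}|(\dot y,\dot v)|^2$. At a critical point the Hessian transforms as a bilinear form, so \eqref{eq:pert} implies
\[
\tfrac12|\dot y|^2+\p^2P(v)[\dot v,\dot v]\le2b|\dot v|^2 .
\]
In particular $\dot v=0$ forces $u=0$. Thus $\dot v$ ranges over all of $\R^s$, and $\p^2P(v)\le2bI$. We have shown that, on $A$,
\begin{equation}\label{eq:thin}
\dist\big(w,\p P(V)\big)\le1/r,\qquad\text{where }V=\{v\in\R^s:|v|\le L,\ |\p^2P(v)|\le2b\}.
\end{equation}

\emph{The set in \eqref{eq:thin} is thin.} Partition $\R^s$ into cubes of side $L^{-2}$. By \eqref{eq:P}, $|\p^3P|\le CbL$ on $\ball(2L)$. So $|\p^2P|\le3b$ on every cube that meets $V$.

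Choose a unit vector $u$ with $|P_4(u)|>b^{-40}$. On each line parallel to $u$, the function $\p^2P[u,u]$ is a quadratic polynomial with leading coefficient $12P_4(u)$. Its absolute value is therefore at most $3b$ only on a set of length at most $Cb^{21}$. By Fubini's theorem, the cubes meeting $V$ have total volume at most $Cb^{21}L^{s-1}$. Their number is at most $Cb^{21}L^{3s-1}$.

The map $\p P$ sends each of these cubes into a ball of radius $CbL^{-2}$, and $1/r\le L^{-2}$. Hence, on $A$, the vector $w$ lies in a fixed union of at most $Cb^{21}L^{3s-1}$ balls of radius $CbL^{-2}$.

\emph{Anti-concentration.} Up to a constant shift, $w$ is a sum of independent centered vectors $W_j$, $j\in\J$, with $|W_j|\le2\beta n^{-1/4}$. By \eqref{eq:batch}, its covariance satisfies $\Sigma\ge(\rho^2/b)I$. The multivariate Berry--Esseen theorem \cite{Ben05} states that the probability that such a sum lies in a convex set differs from the corresponding $N_s(0,\Sigma)$ probability by at most $C\sum_j\E|\Sigma^{-1/2}W_j|^3$. Since $\sum_j\E|\Sigma^{-1/2}W_j|^2=s$, this error is at most $C\beta\sqrt b\,n^{-1/4}/\rho\le1/B$. The conditional probability of $A$ is thus at most
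\[
Cb^{21}L^{3s-1}\bigg\{\Big(\frac{b^{3/2}}{L^2\rho}\Big)^s+\frac1B\bigg\}
\le\frac{Cb^{19+4p}}\rho+\frac{r^{p+1}}B\le\frac1b .\qedhere
\]
\end{proof}

By Lemmas \ref{lem:growth}, \ref{lem:good} and \ref{lem:bad}, the exceptional probability is at most $\beta^{-2}+p(p+1)(1/n+1/b_0)\le2\beta^{-2}$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:L1}}

Put $D=2+\sum_j\|h_j\|$. The function $\HH_n$ is $D$-Lipschitz and $\lambda_{n,i}\le D$. By convexity of $\Theta$ and the bounds on $\varpi$, we always have $|R_n|\le C\log D$. By \eqref{eq:mom}, $\E D\le3n^2$, so
\[
\E\big(\log D\cdot1_{\{D>n^3\}}\big)\le Cn^{-1}\log n .
\]
On $\{D\le n^3\}$ we use Theorem \ref{thm:main}(ii) where it applies, and $|R_n|\le C\log n$ elsewhere.\qed

\subsection{Proof of Corollary \ref{cor:iid}}

We may assume that $\mathcal P$ is non-empty, so that $G_0$ also has the required moment. On the compact set of triples $(\theta,u,t)$ with $\theta,\theta+tu\in\bar\Theta$, $|u|=1$ and $t\ge0$, consider the continuous function
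\[
D(\theta,u,t)=\var_{G_0}\bigg(\int_0^1\p\log p_{\theta+\sigma tu}(X)[u]\,d\sigma\bigg).
\]
For $t>0$ it vanishes exactly when $p_{\theta+tu}/p_\theta$ is constant a.e., that is, when the two laws agree. For $t=0$ it vanishes exactly when the score in direction $u$ is constant a.e., that is, when $I(\theta)[u,u]=0$. It follows that $\Theta^{\rm reg}$ is open and that $D$ is bounded away from zero for $\theta\in K$.

Since $\var_G\ge\epsilon\var_{G_0}$, there is $\gamma>0$ such that $K\subset\Theta_n(\gamma)$ for all $G\in\mathcal P$ and all $n$. Theorem \ref{thm:main} gives the first assertion. For the second, take for $K$ a compact neighborhood of the optimal set inside $\Theta^{\rm reg}$. The uniform law of large numbers gives $\pr_G(\tes\in K)\to1$.\qed

\subsection{Proof of Corollary \ref{cor:vol}}

Let $m=\lfloor n/2\rfloor$, and let $\G$ be generated by $Z_{t_0},Z_{t_2},\dots,Z_{t_{2m}}$ and $Z_{t_n}$. Group the terms of $\HH_n$ into consecutive pairs $h_1,\dots,h_m$. If $n$ is odd, add the last term, which is $\G$-measurable, to $h_m$. By the Markov property the $h_j$ are conditionally independent. All moments of $\|h_j\|$ are bounded uniformly in $n$ and $j$.

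Put $U_j=\sqrt n(Z_{t_{2j-1}}-Z_{t_{2j-2}})$ and $V_j=\sqrt n(Z_{t_{2j}}-Z_{t_{2j-2}})$. We use the Gaussian bounds for the transition density \cite{Aro68}: for $0<t\le1$,
\[
C^{-1}t^{-d/2}e^{-C|z-z'|^2/t}\le p_t(z,z')\le Ct^{-d/2}.
\]
Here and below, constants may depend on $a$, $\sigma$ and $S$. These bounds give a constant $c_1>0$ with two properties. First, $\pr(|V_j|\le1\,|\,Z_t,\,t\le t_{2j-2})\ge c_1$. Second, on $\{|V_j|\le1\}$ the conditional density of $U_j$ given $\G$ is at least $c_1$ on the unit ball.

Write $\delta(x)=S(x,\theta)^{-1}-S(x,\theta')^{-1}$. For $|U_j|,|V_j|\le1$, up to a $\G$-measurable term,
\[
h_j(\theta)-h_j(\theta')=-\tfrac12\delta(X_{t_{2j-2}})\big\{(U_j^1)^2+(V_j^1-U_j^1)^2\big\}+O\big(n^{-1/2}|\theta-\theta'|\big).
\]
The expression in braces is a quadratic polynomial in $U_j^1$ with leading coefficient $2$. Hence, for some $c_2>0$,
\[
\var\big(h_j(\theta)-h_j(\theta')\,\big|\,\G\big)\ge c_2\,1_{\{|V_j|\le1\}}\,\delta(X_{t_{2j-2}})^2-Cn^{-1}|\theta-\theta'|^2 .
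\]
The ratio $\delta(x)^2/|\theta-\theta'|^2$ is a bounded Lipschitz function of $x$, $\theta$, $\theta'$ and the direction of $\theta-\theta'$. Apply Azuma's inequality to the centered indicators on a net of these parameters, and use the moment bounds for the increments of $X$ to pass from sums to integrals. With probability at least $1-1/n$, simultaneously for all $\theta$ and $\theta'$,
\[
d_m(\theta,\theta')^2\ge c_1c_2\int_0^1\delta(X_t)^2dt-n^{-1/3}|\theta-\theta'|^2 .
\]
On this event and for large $n$, the conditions $\chi(\tes)\ge n^{-c}$ and $\dist(\tes,\p\Theta)\ge n^{-c}$ imply that $\tes$ is $m^{-\kappa}$-regular. Theorem \ref{thm:main} with $m$ summands finishes the proof, since $m^{-\kappa}+1/n\le n^{-c}$.\qed

\end{document}
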